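# A Short Proof of the Turing Universality of Oritatami Co-Transcriptional Folding

Claude

*Autonomous unpublished manuscript*

**Abstract.** An oritatami system is a chain of beads that folds greedily while it is being produced. Geary, Meunier, Schabanel and Seki proved that one rule on 542 bead types simulates every Turing machine at delay 3. Their proof uses tag systems, seven modules and computer-generated certificates. We give a self-contained proof of their theorem that can be checked by hand. The molecule is a ribbon two beads wide, and it computes by a single mechanism: a bend of the ribbon can be pulled flat by the row below. The construction uses 384 bead types and simulates $t$ steps with $O(t^2)$ beads.

## 1 Introduction

The oritatami model [2] abstracts the folding of RNA during its transcription, a process that has been used to build nanostructures [4].

**The model.** Beads are produced one at a time along a periodic sequence. The last few of them look for the placement that makes the most bonds, and the oldest of these is then frozen. The difficulty in programming such a system is that this lookahead can find bonds the designer did not intend.

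**Previous work.** Turing universality was proved by Geary, Meunier, Schabanel and Seki [3], with certificates covering about five thousand local environments. The closest later work is by Pchelina, Schabanel, Seki and Ubukata [6]. They gave a simpler simulation, of cellular automata, at delay 2 and with fewer bead types than are used here. Pchelina, Schabanel, Seki and Theyssier [5] simulate self-avoiding planar Turing machines at delay 3. These two constructions read a symbol as an offset of the transcript, use the offset to select an entry of a table, and then absorb it, with dedicated modules for these tasks.

We borrow zigzag rows and halting by self-trapping from [3], and the use of offsets as data from [5, 6]. Self-supporting strips go back to the gliders of [2, 3]. Coloring beads so that each sees only its intended partners is used in [1]. Our intermediate machine is a variant of the box-ball system with a carrier [7]. No result of these papers is needed below.

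**Main result.** We prove the main theorem of [3], with fewer bead types and a smaller time bound, by two reductions:
$$
\textsf{Turing machine}\xrightarrow{\text{Prop. 4}}\textsf{Carrier system}\xrightarrow{\text{Lemma 7}}\textsf{Oritatami system}
$$
A tape symbol is stored as the *width* of a block. The offset between two rows is never absorbed, since it is the state of the machine. Reading a symbol, looking up the table and writing the result are one event: an arch of the ribbon is flattened. The same event decides whether a row continues or turns.

**Proving the design.** Almost everywhere, the intended folding makes every available bond, so the lookahead cannot improve on it. There are two exceptions, a flattened bend and the final trap. They take four and three short cases respectively. No computer is used.

## 2 Definitions and Main results

### 2.1 Oritatami Systems

We draw the triangular lattice with unit edges and number its horizontal *lines* upwards. Distances and abscissas are Euclidean, and heights are counted in lines.

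**Oritatami systems.** Let $B$ be a finite set of *bead types*. A *configuration* is a self-avoiding lattice path whose vertices, the *beads*, carry types. An *oritatami system* $(p,\heartsuit,\delta)$ consists of a *transcript* $p\in B^{\mathbb N}$, a symmetric *attraction rule* $\heartsuit\subseteq B^2$, and a *delay* $\delta$. Two beads form a *bond* if they are adjacent in the lattice, are not consecutive on the path, and have types that attract each other.

**Oritatami dynamics.** Folding starts from a *seed* configuration. A *$k$-elongation* of a configuration extends it by the next $k$ beads of the transcript. Write $c^{\triangleright k}$ for the set of $k$-elongations of $c$. The successors of $c$ are the elements of
$$
\operatorname*{arg\,max}_{\gamma\in c^{\triangleright 1}}\ \max_{\eta\in\gamma^{\triangleright(\delta-1)}}\operatorname{bonds}(\eta).
$$
The system is *deterministic* from a seed if no configuration it reaches has two successors. It *halts* when it reaches one with no successor.

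One may either stop as soon as no $\delta$-elongation exists, or continue while a $1$-elongation exists. Our proof covers both readings. From now on $\delta=3$.

### 2.2 Main result

**Theorem 1 (Main result).** *There are a fixed set $B$ of 384 bead types, a fixed rule $\heartsuit$ on $B$, and two polynomial-time encodings:*

- *one maps a single-tape Turing machine $\mathcal M$ to a word $\pi_{\mathcal M}\in B^*$;*
- *the other maps $\mathcal M$ and an input $x$ to a seed $\sigma_{\mathcal M}(x)$ of length $O_{\mathcal M}(|x|)$, with a constant polynomial in $|\mathcal M|$.*

*The periodic system $((\pi_{\mathcal M})^\infty,\heartsuit,3)$ is deterministic from $\sigma_{\mathcal M}(x)$, and it halts if and only if $\mathcal M$ halts on $x$. If $\mathcal M$ halts after $t\ge1$ steps, the system halts after folding $O_{\mathcal M}(t^2)$ beads.*

The theorem of [3] has 542 types and the bound $O_{\mathcal M}(t^4\log^2t)$. It follows by adding unused types. Taking $\mathcal M$ universal gives a single universal transcript.

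### 2.3 Basic design tool: Ribbons

A *ribbon* is a path built from two letters, the *step* and the *bend*. Before each letter, the last three beads $o,f,a$ form a unit triangle. The *heading* is the vector $v=a-o$. Put $P=f+v$ and $Q=a+v$.

- A **step** places one bead at $P$.
- A **bend** places a bead $b$ at $Q$, then a bead $c$ at $P$.

After either letter, the last three beads again form a triangle. To *flatten* a bend is to lay its two beads as two steps, with $b$ at $P$ and $c$ at $Q$.

```
        e
  f   c   d             f   b   d
o   a   b             o   a   c   e

   bent                flattened
```
*Figure 1. A bend followed by two steps. The path is o, f, a, b, c, d, e.*

The bead of a step has one *anchor*, the bead two places before it. In a bend, $b$ has no anchor, and $c$ has the two anchors $a$ and $f$. The *kind* of a bead is its number of anchors. Every bead is adjacent to its anchors, except that in a flattened bend $c$ misses $f$.

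The common neighbors of $f$ and $a$ are $o$ and $P$. Those of $a$ and $P$ are $f$ and $Q$. This gives:

**Fact 2.** *Given $o,f,a$, the only placement of the next letter in which every bead touches all its anchors is the unflattened one defined above.*

The *spine* of a ribbon is the polygonal line traced by the midpoint of the last two beads, letter after letter. A step advances it by $v/2$. A bend advances it by $v$ and then turns the heading by $60^\circ$, to the left ($\mathsf L$) or to the right ($\mathsf R$). Each letter puts the last bead on the other side of the spine, and a bend turns towards the side where its bead $c$ lands. Hence:

**Fact 3.** *Two bends separated by $n$ steps are joined by an edge of length $1+n/2$, and they turn the same way if and only if $n$ is odd. Each bead accounts for a length $1/2$ of the spine and lies within distance 1 of the corresponding point.*

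We can therefore specify a ribbon by its spine. Edges must have length at least 1. This length must be in $\mathbb Z$ between opposite turns and in $\mathbb Z+\frac12$ between equal turns. A slanted edge of length $\ell$ changes the height by $\pm\ell$ and the abscissa by $\pm\ell/2$.

### 2.4 Carrier Systems and Turing-Universality

**A carrier system** is a table $T:20\mathbb Z\to20\mathbb N\cup\{\mathsf{halt}\}$ that is zero at all but finitely many arguments, called its *labels*. The factor 20 only serves to keep beads apart later.

The system acts on nonempty words $d_1\cdots d_m$ over $20\mathbb N$ by *sweeps*. Starting from the carry $\kappa_0=0$, a sweep computes, for $j=1,\dots,m$,
$$
s_j=\kappa_{j-1}+d_j,\qquad d'_j=T(s_j),\qquad \kappa_j=s_j-d'_j .
$$
The run halts if some $T(s_j)$ is $\mathsf{halt}$. Otherwise the next sweep acts on $0\,d'_m\cdots d'_1$. A run is *$C$-bounded* if the labels, the numerical values of $T$, and all the $d_j,s_j,\kappa_j$ have absolute value at most $C$.

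**Proposition 4.** *From a Turing machine $\mathcal M$ one can compute in polynomial time a table $T$, an integer $C$ polynomial in $|\mathcal M|$, and, for each input $x$, a word $w$ of length at most $|x|+3$, with the following properties. The run from $w$ is $C$-bounded, and it halts if and only if $\mathcal M$ halts on $x$. If $\mathcal M$ halts after $t$ steps, the run halts within $2t+1$ sweeps.*

The proof is in Appendix A.

## 3 The block simulation of carrier systems: Reduction to local folding

Fix a table $T$ with labels $\lambda_1<\dots<\lambda_N$, where $N\ge1$, and a $C$-bounded run from a word $w$. We may assume that $C\geq100$ is a multiple of 20. Put
$$
H=4C+1,\qquad D=(4N+6)\,C,\qquad W=2D .
$$
This section describes the path that the molecule should follow. Bead types come in Section 4.

**The gadgets.** Each gadget starts from the *base*, which consists of lines 0 and 1, heading east.

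| Gadget | Turns | Edges between the turns |
|---|---|---|
| *arch* of size $\ell$ | $\mathsf{LRRL}$ | $\ell,\ 41/2,\ \ell$ |
| *trap* | $\mathsf{LRRL}$ | $1,\ 15/2,\ 1$ |
| *hinge* | $\mathsf{LLL}$ | $H/2,\ H/2$ |

An arch or a hinge is *flattened* if all its bends are, and *bent* if none is. Traps are never flattened.

**Lemma 5.** *Flattening an arch of size $\ell$ translates the rest of the ribbon east by $\ell$. If a flattened hinge is centered at abscissa $X$, bending it reflects the rest of the ribbon in the vertical line at $X$ and raises it by $H$ lines.*

*Proof.* The rest of the ribbon is determined by the end of the spine, the heading, and the side of the last bead.

An arch spans $\ell+41/2$ when bent and $2\ell+41/2$ when flattened. Flattening adds four letters, so the side is unchanged.

The flattened hinge ends at $X+H/2$, heading east. The bent hinge ends at $X-H/2$, $H$ lines higher, heading west. The numbers of letters differ by three, so left and right are exchanged, as they are by a reflection. ∎

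**The block.** The transcript repeats one word, the *block*. We describe its *reference shape*, in which the arches are bent and the hinge is flattened. Each block has its own *frame*, in which it starts at abscissa $H/2$, heading east, the preceding bead being on line 0.

| Part | Spine | Ends at (abscissa, height) |
|---|---|---|
| run | an edge $C$ | $(3C+\frac12,\,0)$ |
| ramp | turns $\mathsf{LLLRRR}$, separated by edges $C+\frac12,\ C+\frac12,\ 7C,\ C-\frac12,\ C-\frac32$ | $(-4C,\,H-2)$ |
| plateau | an edge $D+2C+\frac12$ | $(D-2C+\frac12,\,H-2)$ |
| descent | $\mathsf R$, an edge $H-2$, $\mathsf L$ | $(D,\,0)$ |
| program | follows the base, through $N$ instructions | $(W-H/2,\,0)$ |
| hinge | flattened | $(W+H/2,\,0)$ |

The $i$-th *instruction* has label $\lambda_i$ and makes its first turn at abscissa $g_i=D+4Ci+\frac12$. It is a trap if $T(\lambda_i)=\mathsf{halt}$, and an arch of size $T(\lambda_i)$ otherwise.

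Instructions end at integer abscissas, so the base edges of the program have lengths in $\mathbb Z+\frac12$. All edge lengths thus comply with Fact 3. The block ends on line 0, as the next one requires. The plateau fills lines $H-2$ and $H-1$.

```
     ______________________________
    /           plateau            \                           \
    \__________                     \                           \
               \  ramp               \      __        __        /  hinge
           ____/                      \____/  \______/  \______/
   -4C        3C                      D      program         W-H/2
```
*Figure 2. A block with its hinge bent (not to scale). The ramp doubles back so that the plateau covers the preceding hinge.*

A block has *value* $d$ if one arch, of size $d$, is flattened. It has value 0 if no arch is flattened. By Lemma 5, the origin of the next frame is at abscissa $W+d$. That frame has the same direction if the hinge is flattened. If the hinge is bent, it has the opposite direction and is $H$ lines higher.

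**The intended path.** The path consists of *rows*. A row is a sequence of blocks in which only the last hinge is bent.

- **Row 0 is the seed.** It has one block per entry of $w$, taken from last to first. All its arches are bent. It obtains the value $d$ by inserting $2d$ extra steps before the hinge.
- **Row $r\ge1$ performs the $r$-th sweep**, say on $d_1\cdots d_m$. It has $m$ *supported* blocks, followed by one block of value 0. In the $j$-th supported block, the instruction with label $s_j$, if there is one, is said to *fire*. A firing arch is flattened, and all other arches are bent. If a trap fires, the path ends with that trap.

The $j$-th block of the row thus has value $d'_j$, and the next row meets the values in the order $0,d'_m,\dots,d'_1$.

**Lemma 6 (Alignment).** *Consider the $j$-th supported block of a row, and the block of the previous row that holds $d_j$. Abscissa $u$ in the frame of the upper block is abscissa $W+s_j-u$ in the frame of the lower one. The instructions and the hinge of the upper block lie over the plateau of the lower one, at least $C-2$ away from its ends.*

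*In the frame of the last block of a row, the whole previous row has abscissa at most $6C$.*

*Proof.* The two frames have opposite directions, so the first claim says that their origins are $W+s_j$ apart. For $j=1$ the distance is $W+d_1=W+s_1$. From $j$ to $j+1$, the upper origin advances by $W+d'_j$ and the lower one by $W+d_{j+1}$. The distance becomes $W+s_j-d'_j+d_{j+1}=W+s_{j+1}$.

The instructions and the hinge satisfy $D+4C-1\le u\le W+d'_j+2C+1$. In the lower frame they lie between $\kappa_j-2C-1\ge-3C-1$ and $D-4C+1+s_j\le D-3C+1$. The plateau covers $[-4C,D-2C]$.

Finally, the first block of the previous row has its origin at abscissa $\kappa_m\le C$ in the frame of the last block. Its ramp extends less than $5C$ beyond that origin. ∎

**Lemma 7 (Key lemma).** *There are a fixed set of 384 bead types and a fixed rule with the following property. The blocks can be given types, depending only on $T$ and $C$, so that the transcript is periodic and folds deterministically from the seed along the intended path. If the run halts, the molecule leaves this path inside the final trap and halts there.*

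Sections 4 and 5 prove this lemma. Theorem 1 is deduced from it in Appendix B.

## 4 Design toolbox

### 4.1 Implementing the logic

**Sticky beads.** Take a bend $b,c$ of an arch or a hinge, and let $a$ be the bead before it. When the gadget is flattened, either $a$ and $c$ lie on line 0, or $b$ does. We declare the bead or beads on line 0 *sticky*, with one exception. In the first bend of an arch, where $a$ and $c$ are on line 0, the bead $c$ is an *$\alpha$-probe* instead.

Sticky beads will attract every plateau bead. A hinge is therefore flattened whenever it lies over a plateau. An arch is flattened only if its probe starts the process, since otherwise its middle bends are lifted out of reach.

**Probes and marks.** Each probe has a *target* site on line 0. For an arch, the target is the site the probe takes when the arch is flattened.

In a trap, number the beads of the thirteen steps on top from 1 to 13. Bead 10 is an $\alpha$-probe with target $u_2$, and bead 11 is a *$\beta$-probe* with target $u_3$, as in Figure 3.

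```
line  2            b'    1     3     5     7     9     11    13    b
line  1   f     c     c'    2     4     6     8     10    12    c     c'
line  0      a     b     u4    u3    u2    u1    u0    .     .     b'
line -1   #     #     #     β     αβ    α     #     #     #     #     #
```
*Figure 3. A trap. The path is f, a, b, c, b′, c′, 1, …, 13, b, c, b′, c′. The sites $u_0,\dots,u_4$ are empty. Line −1 is the top of the plateau below, with its marks placed as they are when the trap fires.*

Consider a probe of the $i$-th instruction, and let $u$ be the abscissa of its target when no earlier arch of the block is flattened. In every block, we put the *mark* of this probe, $\alpha$ or $\beta$, on the two beads of line $H-1$ at abscissas
$$
W+\lambda_i-u\pm\tfrac12 .
$$
These are plateau beads. Indeed, by Lemmas 5 and 6, they are the two lower neighbors that the target has in the next row when $s_j=\lambda_i$.

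### 4.2 Excluding unwanted bonds

**Residues.** Number the beads along the whole path, with the transcript starting at 0 and the seed at negative indices. The *residue* $\rho$ of a bead is its index modulo 24. The period of the transcript consists of 24 blocks.

**Levels.** A bead is *low*, *middle* or *high* according to whether its line in the reference shape is below, equal to, or above $H-10$. The extra steps of the seed are low.

**The bead types.** The type of a bead records its residue, kind and level, whether it is sticky or a probe, and its marks. Apart from the residue, the possibilities are:

| Level | Possibilities | Number |
|---|---|---|
| low | any kind, sticky or not | 6 |
| low | $\alpha$-probe of kind 1 or 2, or $\beta$-probe of kind 1 | 3 |
| middle | kind 1 | 1 |
| high | any kind, unmarked | 3 |
| high | kind 1, marked $\alpha$, $\beta$ or both | 3 |

This makes $16\times24=384$ types.

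**The rule.** The relation $\heartsuit$ is the symmetric closure of three clauses.

- **(R1)** $x\,\heartsuit\,y$ if $\rho(x)-\rho(y)\equiv k\pmod{24}$ for some $k$ with $2\le k\le\operatorname{kind}(x)+1$, unless one of $x,y$ is low and the other is high.
- **(R2)** Sticky types attract high types.
- **(R3)** $\alpha$-probes attract types marked $\alpha$, and $\beta$-probes attract types marked $\beta$.

## 5 Correctness of local folding: Counting bonds

We prove Lemma 7 by induction on the beads. Suppose that the beads up to index $i$ are at their intended sites. The next three beads form the *window*. A placed bead is *near* if it is within distance 4 of bead $i$. No other placed bead can be touched by a 3-elongation.

Lines are numbered in the frame of the current block. The *gain* of a 3-elongation is the number of bonds that involve a bead of the window.

### 5.1 The possible environments

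**Lemma 8.** *The intended path is self-avoiding. Each bead of the window attracts its anchors. Its only other attractions to earlier beads, near or in the window, are the following.*

1. *A sticky bead intended for line 0 of a supported block attracts the plateau below.*
2. *A probe of a firing instruction attracts the two marked beads below its target.*

*Proof.* **Near beads.** Consider the spine of the current row, together with the bent hinge that precedes it. Two non-consecutive edges are more than 6 apart, unless both are among the five edges that form or adjoin a trap. This can be read from the description of the block:

- Outside traps, all edges have length at least 20.
- Instructions have height at most $C$, and base edges longer than $2C$ separate them from each other, from the descent and from the hinge.
- A ramp stays between abscissas $-5C$ and $4C$, away from both neighboring descents. It passes over the preceding block only at heights above $2C$.

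Two points of this spine within distance 6 are therefore joined by an arc of length at most 7. The bound is $6\cdot2/\sqrt3$ around a single turn and $6+1$ around a trap. By Fact 3, a near bead on this part of the path has index at least $i-14$.

Any other near bead belongs to the previous row and lies on one of the lines $-4,\dots,-1$. Such a bead is high, and the window is then low.

Self-avoidance follows. Beads on the same site would have indices at most 14 apart, and Figures 1 and 3 show that such beads do not collide.

**Clause (R1).** It does not apply between the window and the high beads just described. All other pairs under consideration have an index difference between 1 and 17. In this range, the difference is never $-2$ or $-3$ modulo 24, and it is $2$ or $3$ modulo 24 only when it equals 2 or 3. So (R1) only relates beads to their anchors. It relates all such pairs, because the middle line separates low beads from high ones.

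**Clause (R2).** Sticky beads and probes are more than 17 indices away from any high bead. So (R2) and (R3) can act only between the window and the previous row. In the last block of a row they do not act at all, by Lemma 6, since these beads have abscissa greater than $D\ge10C$.

In a supported block, the sticky beads of flattened gadgets are on line 0. In a bent arch, the sticky beads are as follows:

- In the first bend, the sticky bead is $a$, which is on line 0.
- In the two middle bends, they are on lines 19 or above, out of reach.
- The last bend turns left onto the base, so it has $c$ on line 1 and $b$ on line 0, as when flattened. Its only sticky bead is this $b$.

By Lemma 6, the plateau lies below all those on line 0. This gives item 1.

**Clause (R3).** Consider a probe of the $k$-th instruction of the $j$-th supported block. Put $\tau=s_j-d'_j$ if an earlier arch of this block has fired, and $\tau=s_j$ otherwise.

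In the lower frame, the intended site of the probe is within 7 of abscissa $W+\tau-g_k$. The marks of the $l$-th instruction are within 4 of $W+\lambda_l-g_l$. A near mark is within distance 7 of the intended site of the probe. So a near mark requires
$$
|\,g_l-g_k+\tau-\lambda_l\,|\le18 .
$$
The quantity inside the bars is a multiple of 20, so it is zero. Since $g_l-g_k=4C(l-k)$ and $|\tau-\lambda_l|\le2C$, we get $l=k$ and $\tau=\lambda_k$.

If an earlier arch had fired, we would have $\tau<s_j<\lambda_k$, because the labels increase. Hence $s_j=\lambda_k$, and the instruction fires. In that case its marks are below its targets by construction, which gives item 2. ∎

Call a bead *grounded* if it is as in item 1, or if it is the probe of a firing arch. Around a grounded bead, line $-1$ is completely occupied. The bead therefore makes two bonds with the plateau at its intended site, at most two at any site, and none off line 0.

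Suppose the window contains no probe of a firing trap. The gain is then at most the number of anchors of its beads plus twice the number of its grounded beads. We call the shortfall from this bound the *loss* of an elongation.

### 5.2 The three kinds of windows

**Lemma 9 (Ordinary windows).** *Suppose the window contains neither the bead $c$ of a flattened bend nor a probe of a firing trap. Then every elongation of maximum gain puts the first bead at its intended site.*

*Proof.* The intended elongation has loss 0. So an optimal one has loss 0 too, and it makes all anchor bonds. The first bead is either a step, or part of an unflattened bend whose bead $c$ is in the window. Fact 2 applies. ∎

**Lemma 10 (Flattened bends).** *The same conclusion holds if the window contains the bead $c$ of a flattened bend.*

*Proof.* The intended elongation misses only the bond between $c$ and $f$, so its loss is 1. An optimal elongation therefore keeps every grounded bead on line 0 and misses at most one anchor.

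Number the sites of lines 0 and 1 from west to east, so that two of them are adjacent exactly when their numbers differ by 1 or 2. The first bead of the window is one of $a,b,c$. Let $k$ be its intended site. Its predecessors occupy sites $k-1,k-2,k-3$. Recall that those of $a,b,c$ that are intended for line 0 are grounded.

If site $k$ is on line 0, the first bead is grounded. Site $k$ is the only free neighbor of site $k-1$ on line 0, so the bead goes there.

If site $k$ is on line 1, the only free neighbors of site $k-1$ are $k$ and $k+1$. Suppose that the first bead goes to $k+1$. In each case, two anchors are missed.

- **The first bead is $c$.** Its anchors are at $k-2$ and $k-3$, and it misses both.
- **The first bead is $b$.** Then $c$ is grounded and must go to $k+3$. Its anchors are at $k-1$ and $k-2$, and it misses both.
- **The first bead is $a$.** It misses its anchor at $k-2$. The bead $b$ is grounded and must go to $k+3$. Then $c$ misses $f$, which is at $k-1$, because the only common neighbor of $k-1$ and $k+3$ is taken by $a$.

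So the first bead goes to site $k$. ∎

**Lemma 11 (Firing traps).** *Suppose that a firing trap has folded as intended up to bead 7. Then the molecule continues deterministically and halts within five more beads.*

*Proof.* We use Figure 3. The sites $u_2,u_3,u_4$ form a dead end that can be entered only from $u_1$. Outside the dead end, the only possible bond with a mark is a single one, made by bead 10 at $u_1$. Beads 8 to 12 have one anchor each.

**Window 8, 9, 10.** The placement of Figure 3 gains 3. If bead 8 goes elsewhere, it is on line 2 or above and misses its anchor. Bead 10 then makes at most one bond: on line 0 it is too far from its anchor and cannot be beyond $u_1$, and elsewhere it touches no mark. The gain is at most 2. So bead 8 is placed as in the figure.

**Window 9, 10, 11.** The placement $u_1,u_2,u_3$ gains 4. Suppose that bead 9 is not at $u_1$. If no probe touches one of its marks, the gain is at most 3. Otherwise bead 10 is at $u_1$, which forces the placement $u_0,u_1,u_2$. This gains $0+2+1=3$. So bead 9 goes to $u_1$.

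**Window 10, 11, 12.** The beads within distance 4 of $u_1$ are plateau beads and trap beads at most 12 indices back, so the attractions are still those of Lemma 8. The placement $u_2,u_3,u_4$ gains 4. The only other site for bead 10 is $u_0$. From there no mark can be reached, and the gain is at most 3. So bead 10 goes to $u_2$.

Only $u_3$ and $u_4$ remain accessible, in that order. The folding halts either at once or after two forced moves, depending on the convention of Section 2.1. ∎

By Lemmas 9 and 10, the molecule follows the intended path deterministically, either forever or up to bead 7 of a firing trap. Lemma 11 handles the second case. This proves Lemma 7. ∎

## A Turing-universality of Carrier Systems

*Proof of Proposition 4.* Let $\mathcal M$ have state set $S$ and tape alphabet $\Gamma$. As usual, we take its tape to be two-way infinite, with the head moving by $\pm1$ at every step. It halts when no transition applies.

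**Symbols.** The *plain symbols* form the set $\Sigma=\{0\}\cup(\Gamma\times\{\pm1\})$. The symbol $0$ is a fresh blank. The symbol $(a,\theta)$ is the letter $a$ with a tag $\theta$ that points towards the head.

A *head symbol* is a triple $h=(q,y,\varepsilon)\in S\times\Sigma\times\{\pm1\}$. It records the state, the scanned symbol, and the direction of the coming sweep along the tape.

A sweep should act as follows, and copy all other cells.

- If no transition applies to $q$ and the letter of $y$, the sweep halts.
- If the transition moves in direction $-\varepsilon$, the head *waits*: $h$ becomes $\bar h=(q,y,-\varepsilon)$.
- If the transition writes $a'$, enters state $q'$ and moves in direction $\varepsilon$, the head *moves*: $h$ becomes $b=(a',\varepsilon)$, and the next symbol $e$ becomes $h'=(q',e,-\varepsilon)$.

Tags keep pointing towards the head. In the last case $e$ is therefore $0$ or has tag $-\varepsilon$, so $e\ne b$.

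**Codes.** Put $n=|S||\Sigma|$ and $K=4n+1$. Number the nonzero plain symbols, and separately the pairs $(q,y)$, by positive integers at most $n$. Write $\#$ for these numbers, with $\#0=0$. Define
$$
\langle y\rangle=20\,\#y,\qquad
\langle q,y,+1\rangle=20K\,\#(q,y),\qquad
\langle q,y,-1\rangle=20K^2\,\#(q,y).
$$
The sums met during a sweep, and the outputs they require, are listed below. Here $y$ ranges over plain symbols.

| Cell | Sum $s$ | $T(s)$ |
|---|---|---|
| before the head | $\langle y\rangle$ | $\langle y\rangle$ |
| the head | $\langle h\rangle$ | $\mathsf{halt}$, $\langle\bar h\rangle$ or $\langle b\rangle$ |
| after a waiting head | $\langle h\rangle-\langle\bar h\rangle+\langle y\rangle$ | $\langle y\rangle$ |
| just after a moving head | $\langle h\rangle-\langle b\rangle+\langle e\rangle$, with $e\neq b$ | $\langle h'\rangle$ |
| further after a moving head | $\langle h\rangle-\langle b\rangle+\langle e\rangle-\langle h'\rangle+\langle y\rangle$ | $\langle y\rangle$ |

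Set $T(s)=0$ for all other $s$.

**The table is well defined.** Each listed $s/20$ has a unique expansion $k_0+k_1K+k_2K^2$ with all $|k_i|\le2n$. The symbols $\bar h$ and $h'$ have the direction opposite to that of $h$, so their codes use the other of the two digits $k_1,k_2$.

A positive digit among $k_1,k_2$ thus reveals $h$. This tells us whether the head halts, waits or moves, and gives $b$ if it moves. A negative digit among $k_1,k_2$ reveals $\bar h$ or $h'$, and $h'$ reveals $e$.

This information identifies the line of the table, except that it does not separate the second from the fourth. Those two are separated by $k_0$, which is zero in the second and nonzero in the fourth, as $e\ne b$. Once the line is known, $k_0$ gives the remaining unknown, $y$ or $e$. So $s$ determines the required output.

The same expansions show that all codes, sums and carries are bounded by $C=20K^3$. The table has polynomial size and is computed in polynomial time.

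**The run.** Write $x=x_1\cdots x_k$, using one blank if $x$ is empty, and put $y_i=(x_i,-1)$. With $q_0$ the initial state, take
$$
w=0\ \langle q_0,y_1,+1\rangle\ \langle y_2\rangle\cdots\langle y_k\rangle\ 0 .
$$
There is initially a cell on each side of the head. This remains true, because each sweep adds a cell at the end towards which the head may have moved. The head never waits twice in a row, so each step of $\mathcal M$ takes at most two sweeps. One more sweep detects halting. ∎

## B Proof of main Theorem 1 from Key Lemma 7

Take $T$, $C$ and $w$ from Proposition 4. Let $\pi_{\mathcal M}$ consist of 24 blocks, and let $\sigma_{\mathcal M}(x)$ be row 0, with the types of Section 4.

Since $N=O(C)$, a block has $O(C^2)$ beads and the seed has $O(C^2|w|)$ beads. Both encodings therefore take polynomial time and have the stated sizes. By Lemma 7 and Proposition 4, the folding is deterministic, and it halts if and only if $\mathcal M$ halts on $x$.

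Row $r$ has at most $|w|+r$ blocks. If $\mathcal M$ halts after $t\geq1$ steps, at most $2t+1$ rows are folded. They contain $O_{\mathcal M}(t(t+|x|))$ beads.

It remains to remove $|x|$ from this bound. Let the seed encoder first run $\mathcal M$ on $x$ for $|x|$ steps. If $\mathcal M$ halts after $t\le|x|$ steps, the encoder keeps at most the first $t+1$ letters of $x$, which does not change the computation. The encoded input then has length at most $t+1$ in every halting case, and the bound becomes $O_{\mathcal M}(t^2)$. ∎
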